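\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,cite}

\title{On time-dependent fractional-order maps\\ and the law of their synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear fractional maps of order $0<\alpha<1$ whose coefficients are
bounded and vary arbitrarily in time. We show that uniform asymptotic stability
is equivalent to a negative effective Lyapunov exponent. The exponent then
exists as a limit, and the decay follows a $t^{-\alpha}$ law whose leading term
we identify. We also find the exact stability region under arbitrary switching
for every compact set of coupling matrices closed under conjugate transposition.
It is the ball $\|A-(1-2^{\alpha-1})I\|<2^{\alpha-1}$. Thus the whole interval
$1-2^\alpha<a<1$ survives for real normal modes, while the cardioid known for
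complex normal modes shrinks to a disc. For nonlinear maps, we obtain a
linearization theorem along any bounded orbit, a criterion for chaotic
synchronization, and sharp slope conditions for global synchronization. Under
these conditions the synchronization error is of exact order $t^{-\alpha}$,
uniformly in the number of maps.
\end{abstract}

\section{Introduction}

The stability of an orbit of an ordinary map is decided by a product of
Jacobians. At a fixed point the factors are equal and their eigenvalues give the
answer. Along a periodic or chaotic orbit they change with time. The basic fact
in that case is that products which tend to zero, uniformly in the starting
time, do so exponentially \cite{elaydi}.

Synchronization is a problem of this second kind. One splits a perturbation of
the synchronized state into normal modes of the connectivity matrix and requires
the transverse modes to decay \cite{gade,pecora}. Unless the synchronized state
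is a fixed point, each mode has a time-dependent multiplier.

Fractional maps, which go back to Miller and Ross \cite{miller}, have a
power-law memory. Their solutions are not products, so the usual arguments are
unavailable. Pakhare et al.\ \cite{pakhare} found numerically that lattices of
such maps synchronize, also in states which are not fixed points, and that the
error decays as $t^{-\alpha}$, where $\alpha$ is the fractional order. To
understand this, Gade and Bhalekar \cite{GB} examined linear maps with constant
coefficients. They found a stability interval $a_c(\alpha)<a<1$ and a
cardioid-like region for complex modes. They measured the decay by an effective
Lyapunov exponent built from the Mittag-Leffler function, and conjectured that
the same interval governs nonlinear fixed points. An exponent of this type had
been introduced for differential equations by Cong, Doan and Tuan \cite{cong}.

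The case of constant coefficients is well understood. The stability region for
an eigenvalue $a$ is
\begin{equation}\label{card}
|\arg(a-1)|>\frac{\alpha\pi}{2},\qquad
0<|a-1|<\Big(2\cos\frac{|\arg(a-1)|-\pi}{2-\alpha}\Big)^{\alpha},
\end{equation}
so that $a_c(\alpha)=1-2^\alpha$, and stable solutions are $O(t^{-\alpha})$
\cite{stan,cermak}. This has been applied to synchronized fixed points of
lattices \cite{BGlattice}, and to master-slave pairs whose controller makes the
linear part of the error equation constant \cite{BCG}. Less is known for
time-dependent coefficients. Anh et al.\ \cite{anh} proved that solutions cannot
approach each other faster than polynomially. Bhalekar and Gade
\cite{BGperiodic} found the stability region for real scalar multipliers of
period two and applied it heuristically to nonlinear two-cycles. Small
time-dependent perturbations of constant systems have been treated in continuous
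time \cite{congpert}.

In this work we allow arbitrary time dependence. Theorem 1 shows that every
uniformly asymptotically stable linear fractional map has Mittag-Leffler decay
and a well-defined effective Lyapunov exponent. Theorem 2 gives the exact
stability region under arbitrary switching for a class which includes both
couplings of \cite{GB}. These are our main results, and to our knowledge they
are new. Theorems 3--5 carry them over to nonlinear maps and their
synchronization.

The main new tool is an identity (Lemma 1) which replaces the product formula.
Several other ingredients are classical. The fact that a bounded inverse
inherits the off-diagonal decay of a matrix is due to Jaffard and Baskakov
\cite{jaffard,baskakov}, and our cutoff argument follows Sj\"ostrand
\cite{sjostrand}. The equivalence of (d) and (e) in Theorem 1 belongs to that
theory. The sufficiency proof in Theorem 2 is an instance of the circle
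criterion \cite{zames}. Alternating a matrix with its adjoint is a familiar
device for the joint spectral radius \cite{plischke}.

\section{Effective Lyapunov Exponent}

We use the definition of \cite{gejji,GB}. Let $0<\alpha<1$ and
$g_\alpha(k)=\Gamma(k+\alpha)/\Gamma(k+1)$. The fractional version of
$x(t+1)=F_t(x(t))$ is
\begin{equation}\label{map}
x(t)=x(0)+\frac1{\Gamma(\alpha)}\sum_{j=1}^t g_\alpha(t-j)
\big(F_{j-1}(x(j-1))-x(j-1)\big).
\end{equation}
Consider $F_t(x)=A_tx$ with $\|A_t-I\|\le M$. The $A_t$ may be numbers,
matrices, or operators on a nonzero Banach space. The evolution started at time
$s$ is given by
\[
X(t,s)=I+\frac1{\Gamma(\alpha)}\sum_{j=s+1}^t g_\alpha(t-j)(A_{j-1}-I)X(j-1,s),
\qquad t\ge s .
\]
Put $\phi(n)=\sup_{s\ge0}\|X(s+n,s)\|$. We call the sequence $(A_t)$
\emph{stable} if $\phi(n)\to0$. This is uniform asymptotic stability, with no
rate assumed.

The Mittag-Leffler function $E_\alpha$ is an increasing bijection of
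$\mathbb R$ onto $(0,\infty)$, and $E_\alpha(-u)\sim1/(\Gamma(1-\alpha)u)$ as
$u\to\infty$ \cite{gorenflo}. With $E_\alpha^{-1}(0)=-\infty$, we define the
effective Lyapunov exponent by
\begin{equation}\label{ele}
\lambda_e=\limsup_{n\to\infty}n^{-\alpha}E_\alpha^{-1}(\phi(n)).
\end{equation}
For a constant real multiplier in the stable range this is the exponent of
\cite{GB}.

It is convenient to rewrite (\ref{map}). Let
\[
(1-z)^\alpha=1-\sum_{k\ge1}\kappa_kz^k,\qquad
(1-z)^{\alpha-1}=\sum_{n\ge0}b_nz^n .
\]
The binomial series gives $\kappa_1=\alpha$, $0<\kappa_k\le Ck^{-1-\alpha}$,
$b_0=1$ and
\[
b_n=\sum_{k>n}\kappa_k\sim\frac{n^{-\alpha}}{\Gamma(1-\alpha)} .
\]
Here and below $C$ is a constant which may change from line to line. We extend
sequences by zero to $t<0$ and write $(Sy)(t)=y(t-1)$ and $(Ay)(t)=A_ty(t)$.
These operators, and power series in $S$, are lower triangular arrays indexed by
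$(t,s)$. Their products involve only finite sums. The weights
$g_\alpha(k)/\Gamma(\alpha)$ are the coefficients of $(1-z)^{-\alpha}$. Applying
$(1-S)^\alpha$ to (\ref{map}) therefore gives
\begin{equation}\label{rec}
x(t)=\sum_{k=1}^t\kappa_kx(t-k)+b_tx(0)+F_{t-1}(x(t-1))-x(t-1),\qquad t\ge1 .
\end{equation}
In the linear case this reads $(Lx)(t)=b_tx(0)$, and we have
\begin{equation}\label{L}
L=(1-S)^\alpha-S(A-I),\qquad G=L^{-1},\qquad X=G(1-S)^{\alpha-1}.
\end{equation}
The inverse $G$ exists because $L(t,t)=I$. Since
$\kappa_1+\dots+\kappa_t+b_t=1$, the running maximum of $\|x(t)\|$ grows by at
most a factor $1+M$ per step. In the same way,
\begin{equation}\label{growth}
\|X(t,s)\|,\ \|G(t,s)\|\le(1+M)^{t-s}.
\end{equation}
Let $\|G\|_p$ be the operator norm on $\ell^p$. If $\|G\|_p\le N$, then
triangularity gives, for every sequence $y$ and every $\tau$,
\begin{equation}\label{causal}
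\|y\|_{\ell^p[0,\tau]}\le N\|Ly\|_{\ell^p[0,\tau]} .
\end{equation}

For $\alpha=1$ one has $X(t,s)=X(t,r)X(r,s)$, so a contraction can be iterated.
The following identity allows an iteration for $\alpha<1$. For an array $H$ we
write $H_\rho(t,s)=\rho^{t-s}H(t,s)$.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $0<\rho<1$ and
$\psi(z)=1-\rho z-\rho(1-\rho z)^{1-\alpha}(1-z)^\alpha=\sum_k\psi_kz^k$. Then}
\begin{equation}\label{key}
I=\rho\,G_\rho L+X_\rho\,\psi(S).
\end{equation}
\emph{Moreover, $\sum_k|\psi_k|\le(3-2\alpha)(1-\rho)$ and
$|\psi_k|\le C(1+k)^{-1-\alpha}$ with $C=C(\alpha,\rho)$.}

\medskip\noindent\textbf{Proof.}
The operation $H\mapsto H_\rho$ preserves products. Hence (\ref{L}) gives
\[
L_\rho=\rho L+(1-\rho S)^\alpha-\rho(1-S)^\alpha,\qquad
G_\rho=X_\rho(1-\rho S)^{1-\alpha}.
\]
Substituting in $I=G_\rho L_\rho$ proves (\ref{key}).

We have $\psi_0=\psi(1)=1-\rho$ and $\psi_1=-\rho(1-\alpha)(1-\rho)$.
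Differentiating twice,
\[
\psi''(z)=\rho\alpha(1-\alpha)(1-\rho)^2(1-\rho z)^{-1-\alpha}(1-z)^{\alpha-2}.
\]
This series has positive coefficients. Thus $\psi_k>0$ for $k\ge2$, and
$\sum_{k\ge2}\psi_k=-\psi_1$. It follows that
$\sum|\psi_k|=(1-\rho)(1+2\rho(1-\alpha))$. Finally, the coefficients of
$(1-\rho z)^{1-\alpha}$ decay geometrically and those of $(1-z)^\alpha$ are
$O(k^{-1-\alpha})$. Their convolution is $O(k^{-1-\alpha})$. \hfill$\square$

\medskip\noindent\textbf{Theorem 1.}
\emph{For any bounded sequence $(A_t)$ the following are equivalent.}
\begin{itemize}
\item[(a)] \emph{The sequence is stable.}
\item[(b)] $\limsup_n\phi(n)<1/(3-2\alpha)$.
\item[(c)] $\lambda_e<0$.
\item[(d)] $\|G(t,s)\|\le C(1+t-s)^{-1-\alpha}$ \emph{for all $t\ge s\ge0$.}
\item[(e)] $\|G\|_p<\infty$ \emph{for some, equivalently all, $p\in[1,\infty]$.}
\end{itemize}
\emph{In this case $W(t)=\sum_{s=0}^tG(t,s)$ is bounded,
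$w=\limsup_t\|W(t)\|$ is positive, and}
\begin{equation}\label{asym}
\|X(t,s)-b_{t-s}W(t)\|\le C(1+t-s)^{-2\alpha}.
\end{equation}
\emph{The upper limit in (\ref{ele}) is a limit, $\lambda_e=-1/w$, and
$\phi(n)\sim E_\alpha(\lambda_en^\alpha)$. There is an integer $T_0\ge1$ such
that every solution satisfies}
\begin{equation}\label{law}
C^{-1}t^{-\alpha}\|x(0)\|\le\max_{0\le k\le T_0}\|x(t-k)\|
\le Ct^{-\alpha}\|x(0)\|,\qquad t\ge T_0 .
\end{equation}
\emph{The constants $C$ and $T_0$ depend only on $\alpha$, $M$ and a bound $N$
for the norm in (e).}

\medskip
The window in (\ref{law}) allows for solutions which pass close to zero at some
times. By (b), there is no intermediate behaviour. Either $\phi(n)\sim wb_n$, or
$\phi(n)>1/3$ infinitely often.

\medskip\noindent\textbf{Proof.}
Clearly (c) implies (a), and (a) implies (b). Young's inequality shows that (d)
implies (e) for all $p$. Three steps remain.

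\emph{Step 1: (b) implies (d).} By (b) and (\ref{growth}), $\phi_*=\sup\phi$ is
finite, and we can fix $\rho$ close to 1 with
\[
\sigma:=(3-2\alpha)(1-\rho)\sum_{n\ge0}\rho^n\phi(n)<1 .
\]
Put $Q=X_\rho\psi(S)$. By Lemma 1,
\[
\sum_s\|Q(t,s)\|\le\sigma,\qquad \|Q(t,s)\|\le C(1+t-s)^{-1-\alpha}.
\]
Also $\|G(t,s)\|\le2\phi_*$, because $G=X(1-S)^{1-\alpha}$ and the coefficients
of $(1-z)^{1-\alpha}$ have absolute sum 2. Multiplying (\ref{key}) on the right
by $G$ gives $G=\rho G_\rho+QG$. Fix $s$ and write $\gamma_n=\|G(s+n,s)\|$. Then
\[
\gamma_n\le2\phi_*\rho^n+\sum_{k=0}^n\|Q(s+n,s+k)\|\gamma_k .
\]
Let $Y_n=\max_{k\le n}(1+k)^{1+\alpha}\gamma_k$ and $Z_n=1+\sum_{k<n}\gamma_k$.
Choose $\theta\in(0,1)$ with $\sigma'=\sigma\theta^{-1-\alpha}<1$. The terms
with $1+k\ge\theta(1+n)$ contribute at most $\sigma'Y_n(1+n)^{-1-\alpha}$. In
the other terms $n-k>(1-\theta)(1+n)$, so they contribute at most
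$CZ_n(1+n)^{-1-\alpha}$. Thus
\[
(1+n)^{1+\alpha}\gamma_n\le\sigma'Y_n+CZ_n .
\]
The right side is nondecreasing in $n$. Hence $Y_n\le\sigma'Y_n+CZ_n$, and so
$Y_n\le CZ_n$. This gives $Z_{n+1}\le Z_n(1+C(1+n)^{-1-\alpha})$. The infinite
product converges, so $Z_n$ and $Y_n$ are bounded independently of $s$.

\emph{Step 2: (e) implies (a).} Put $\beta_1=\alpha+M$ and $\beta_k=\kappa_k$
for $k\ge2$. Then $\|L(t,t-k)\|\le\beta_k$, $\sum\beta_k=1+M$, and
\[
\varepsilon_T:=\sum_{k\ge1}\beta_k\min(1,k/T)\to0\qquad(T\to\infty).
\]
Let $\chi:\mathbb Z\to[0,1]$ satisfy $|\chi(t+1)-\chi(t)|\le1/T$. For any
sequence $y$,
\begin{equation}\label{comm}
L(\chi y)(t)=\chi(t)(Ly)(t)+\sum_{k=1}^tL(t,t-k)\big(\chi(t-k)-\chi(t)\big)y(t-k).
\end{equation}

Suppose first that $\|G\|_p\le N$ with $p<\infty$. Let $\|h\|_\infty\le1$ and
$y=Gh$, and fix $\tau$. Let $Y$ be the largest $\ell^p$ norm of $y1_{[0,\tau]}$
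over a block of $T$ consecutive integers. Take $\chi$ equal to 1 on a maximizing
block and supported in three blocks. The function $\chi(\cdot-k)-\chi$ is
supported in six blocks and is bounded by $\min(1,k/T)$. By (\ref{causal}),
(\ref{comm}) and Minkowski's inequality,
\[
Y\le N(3T+6\varepsilon_TY).
\]
Choose $T$ with $12N\varepsilon_T\le1$. Then $Y\le6NT$ for every $\tau$, so
$\|G\|_\infty\le6NT$.

We may therefore assume $\|G\|_\infty\le N$. Let $y(t)=X(t,s)v$ for $t\ge s$,
with $\|v\|=1$, and $y(t)=0$ for $t<s$. Then $(Ly)(t)=b_{t-s}v$ for $t\ge s$,
so $\|y\|_\infty\le N$. For any $T$, take $\chi=0$ up to time $s+T$ and $\chi=1$
from time $s+2T$. Equation (\ref{comm}) gives
\begin{equation}\label{quant}
\phi_*\le N,\qquad \phi(n)\le N(b_T+N\varepsilon_T)\quad(n\ge2T).
\end{equation}
Thus (a) holds. By (\ref{quant}), all constants in Step 1 can be chosen in terms
of $\alpha$, $M$ and $N$.

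\emph{Step 3: (d) implies (c) and the remaining statements.} By (d), $W$ is
bounded. For $n=t-s\ge1$, (\ref{L}) gives
\[
X(t,s)-b_nW(t)=\sum_{k=0}^nG(t,t-k)(b_{n-k}-b_n)-b_n\sum_{k=n+1}^tG(t,t-k).
\]
If $k\le n/2$, then $0\le b_{n-k}-b_n\le Ckn^{-1-\alpha}$. These terms
contribute at most $Cn^{-1-\alpha}\sum_{k=1}^nk^{-\alpha}$. The terms with
$n/2<k\le n$ contribute at most $Cn^{-1-\alpha}\sum_{j\le n}b_j$. The last sum
contributes at most $Cb_nn^{-\alpha}$. All three bounds are $O(n^{-2\alpha})$,
which proves (\ref{asym}).

Since $LG=I$, we have $\sum_{k=0}^tL(t,t-k)W(t-k)=I$. Choose $T_0\ge1$ with
$b_{T_0}\sup\|W\|\le1/2$. The terms with $k>T_0$ have total norm at most $1/2$.
Therefore
\begin{equation}\label{low}
\max_{0\le k\le T_0}\|W(t-k)v\|\ge\frac{\|v\|}{2(2+M)}\qquad(t\ge T_0)
\end{equation}
for every $v$. In particular $w>0$. Equations (\ref{asym}) and (\ref{low}) give
(\ref{law}), after enlarging $T_0$ and $C$. Finally, (\ref{asym}) gives
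\[
\phi(n)=b_n\sup_{t\ge n}\|W(t)\|+O(n^{-2\alpha})
\sim\frac{w\,n^{-\alpha}}{\Gamma(1-\alpha)} .
\]
As $u\downarrow0$ we have $E_\alpha^{-1}(u)\sim-1/(\Gamma(1-\alpha)u)$. The
limit in (\ref{ele}) thus exists and equals $-1/w$, and
$\phi(n)\sim E_\alpha(-n^\alpha/w)$. \hfill$\square$

\medskip
Transients in the coefficients do not affect the exponent.

\medskip\noindent\textbf{Lemma 2.}
\emph{If $(A_t)$ is stable and $\|A'_t-A_t\|\to0$, then $(A_t')$ is stable and
$\|W'(t)-W(t)\|\to0$. Primes refer to the sequence $(A'_t)$.}

\medskip\noindent\textbf{Proof.}
Let $N=\|G\|_\infty$ and choose $t_1$ with $N\|A'_t-A_t\|\le1/2$ for
$t\ge t_1$. If $\|h\|_\infty\le1$ and $y=G'h$, then $Ly=h+S(A'-A)y$. By
(\ref{growth}), $\|y(t)\|\le C$ for $t<t_1$. Thus (\ref{causal}) gives
$\max_{t\le\tau}\|y(t)\|\le C+\frac12\max_{t\le\tau}\|y(t)\|$ for all $\tau$,
and (e) holds for $G'$. Further, $W'-W=GS(A'-A)W'$, which tends to zero by (d)
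and dominated convergence. \hfill$\square$

\medskip
For periodic coefficients, Theorem 1 leads to a finite determinant. For real
scalars of period two, it corresponds to the characteristic equation of
\cite{BGperiodic}. Let the $d\times d$ matrices $A_t$ have period $m$. Put
$\hat A=\mathrm{diag}(A_0,\dots,A_{m-1})$, let $P$ be the cyclic shift
$(Pv)_i=v_{i-1}$ on $(\mathbb C^d)^m$, and define
\begin{equation}\label{symbol}
\hat L(z)=(I-zP)^\alpha-zP(\hat A-I),\qquad |z|\le1 .
\end{equation}

\medskip\noindent\textbf{Lemma 3.}
\emph{The periodic sequence is stable if and only if $\det\hat L(z)\ne0$ for
$|z|\le1$. In that case $W(i+km)$ tends, as $k\to\infty$, to the sum of the
blocks in row $i$ of $\hat L(1)^{-1}$. If $\det\hat L(z_0)=0$ with $|z_0|<1$,
then $\limsup_n\|X(s+n,s)v\|^{1/n}\ge1/|z_0|$ for some $s<m$ and some
coordinate vector $v$.}

\medskip\noindent\textbf{Proof.}
To an array with $H(t+m,s+m)=H(t,s)$ associate the block matrix of formal power
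series
\[
\hat H(z)_{ij}=\sum_{n\ge0,\ j+n\equiv i\ (\mathrm{mod}\ m)}H(j+n,j)z^n,
\qquad 0\le i,j<m .
\]
This preserves products and sends $S$ to $zP$. So it sends $L$ to
(\ref{symbol}), and $\hat G\hat L=I$.

If the sequence is stable, $\hat G$ converges absolutely for $|z|\le1$ by (d).
Then $\hat L(z)$ is invertible there, and evaluation at $z=1$ gives the limit of
$W$. Conversely, Wiener's lemma \cite[Ch.~18]{rudin} states that a power series
with absolutely summable coefficients and no zero in $|z|\le1$ has a reciprocal
of the same kind. Apply it to $\det\hat L$ and use Cramer's rule. The
coefficients of $\hat G$ are then absolutely summable, which gives (e).

If $\det\hat L(z_0)=0$ with $|z_0|<1$, the radius of convergence of $\hat G$ is
at most $|z_0|$. The same holds for $\hat X$, since
$\hat G=\hat X(I-zP)^{1-\alpha}$. The Cauchy--Hadamard formula gives the last
statement. \hfill$\square$

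\medskip
For a constant stable matrix we get $W(t)\to(I-A)^{-1}$ and
\begin{equation}\label{const}
\lambda_e=-1/\|(I-A)^{-1}\| .
\end{equation}
For $f(x)=ax$ this is the value $a-1$ found numerically in \cite{GB}.

\section{Fractional order coupled maps}

We now let the coupling change arbitrarily from one step to the next. Norms are
Euclidean or Hilbert space norms from here on, and $A^*$ is the conjugate
transpose. Put
\[
R=2^{\alpha-1},\qquad c=1-2^{\alpha-1},
\]
so that $(c-R,c+R)=(1-2^\alpha,1)$.

\medskip\noindent\textbf{Theorem 2.}
\begin{itemize}
\item[(i)] \emph{Let $A_t$ be operators on a Hilbert space with
$\|A_t-cI\|\le R-\eta$ for all $t$, where $\eta>0$. Then $\|G\|_2\le1/\eta$.
The sequence is stable, and (\ref{asym}) and (\ref{law}) hold with constants
depending only on $\alpha$ and $\eta$.}
\item[(ii)] \emph{Let $\Sigma$ be a compact set of $d\times d$ matrices which
contains $A^*$ whenever it contains $A$. All solutions tend to zero for every
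sequence $(A_t)$ in $\Sigma$ if and only if}
\begin{equation}\label{ball}
\|A-cI\|<R\quad\mbox{\emph{for all }}A\in\Sigma .
\end{equation}
\emph{If $\|A-cI\|>R$, one of the sequences $A,A^*,A,\dots$ and
$A^*,A,A^*,\dots$ has a solution with $\limsup_t\|x(t)\|^{1/t}>1$.}
\end{itemize}

\noindent\textbf{Proof.}
(i) Let $h_u(z)=(1-z)^\alpha+uz$ for $0<u\le R$. On the unit circle write
$z=-\exp(2\iota\varphi)$ with $|\varphi|\le\pi/2$. Then
$1-z=2\cos\varphi\,\exp(\iota\varphi)$ and
\[
|h_u(z)|^2-u^2=(2\cos\varphi)^\alpha
\big[2^\alpha\cos^\alpha\varphi-2u\cos((2-\alpha)\varphi)\big].
\]
Since $|\varphi|\le(2-\alpha)|\varphi|\le\pi$, we have
$\cos((2-\alpha)\varphi)\le\cos\varphi\le\cos^\alpha\varphi$. Also
$2u\le2^\alpha$. Hence $|h_u|\ge u$ on the unit circle.

For $u\le\alpha$ and $|z|\le1$ we have
$|h_u(z)-1|\le(\alpha-u)+\sum_{k\ge2}\kappa_k=1-u$. So $h_u$ has no zero in the
disc when $u$ is small. No zero crosses the circle as $u$ increases to $R$. By
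the argument principle, $h_R$ has no zero in the disc. The maximum principle
then gives $|1/h_R|\le1/R$ there, and Parseval's identity gives
$\|h_R(S)^{-1}\|_2\le1/R$. (A real space is first complexified.) Now
\[
L=h_R(S)-S(A-cI),
\]
so a Neumann series yields $\|G\|_2\le1/\eta$. Theorem 1 applies with $M=2$.

(ii) Sufficiency follows from (i) and compactness. For necessity, take $m=2$,
$A_0=A$ and $A_1=A^*$ in (\ref{symbol}). For real $z\in(0,1]$ define
\[
R(z)=\frac{(1-z)^\alpha+(1+z)^\alpha}{2z},\qquad
c(z)=1+\frac{(1-z)^\alpha-(1+z)^\alpha}{2z}.
\]
Since $P^2=I$, we have $(I-zP)^\alpha=zR(z)I+z(c(z)-1)P$. Thus
\[
\hat L(z)=z\begin{pmatrix}R(z)I&-(A-c(z)I)^*\\-(A-c(z)I)&R(z)I\end{pmatrix}.
\]
This matrix is singular exactly when $R(z)$ is a singular value of $A-c(z)I$.
We have $R(1)=R$ and $c(1)=c$. As $z\downarrow0$, $R(z)\to\infty$ while
$c(z)\to1-\alpha$.

Suppose $\|A-cI\|\ge R$. By continuity, $\|A-c(z_0)I\|=R(z_0)$ for some
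$z_0\in(0,1]$, and by Lemma 3 the alternating sequence is not stable. Hence
$X(s+n,s)v\not\to0$ for some $s\in\{0,1\}$ and some $v$. As a function of $n$,
this is a solution for one of the two alternating sequences. If $\|A-cI\|>R$,
then $z_0<1$ and Lemma 3 gives exponential growth. \hfill$\square$

\medskip
For real multipliers $a,b$ of period two, the singularity of $\hat L(1)$ is the
boundary curve $(a-c)(b-c)=R^2$ of \cite{BGperiodic}. The proof of (ii) uses a
matrix form of that relation.

\medskip\noindent\textbf{Case 1: Real normal modes}\medskip

For real symmetric matrices, (\ref{ball}) says that all eigenvalues lie in
$(1-2^\alpha,1)$. The matrices need not commute, so the network itself may be
rewired at every step. In one dimension, any sequence of multipliers in a
compact subinterval of $(1-2^\alpha,1)$ is stable. Thus time dependence does not
reduce the stability interval at all. For comparison, taking absolute values in
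(\ref{rec}) requires $|a_t-1+\alpha|<\alpha$. This covers only the smaller
interval $(1-2\alpha,1)$, which does not even contain $0$ when $\alpha\le1/2$.

Two symmetrically coupled maps $x,y$, as in \cite{GB}, correspond to
\[
A_t=\begin{pmatrix}\delta_t&q_t\\q_t&\delta_t\end{pmatrix}.
\]
The exact region under arbitrary switching is the rhombus
$1-2^\alpha<\delta\pm q<1$.

\medskip\noindent\textbf{Synchronization and antisynchronization}\medskip

In this system the difference $x-y$ has multiplier $\delta_t-q_t$, and the sum
$x+y$ has multiplier $\delta_t+q_t$. If the first multiplier stays in a compact
subinterval of $(1-2^\alpha,1)$, the maps synchronize according to (\ref{law}),
whatever the sum does. If the second one does, they antisynchronize according to
the same law.

\medskip\noindent\textbf{Case 2: Complex normal modes}\medskip

Antisymmetric coupling corresponds to
\[
A_t=\begin{pmatrix}\delta_t&q_t\\-q_t&\delta_t\end{pmatrix},
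\]
and transposition reverses the sign of $q$. A compact set of parameters,
symmetric under $q\mapsto-q$, is therefore stable under arbitrary switching if
and only if it lies in the disc
\begin{equation}\label{disc}
(\delta-1+2^{\alpha-1})^2+q^2<4^{\alpha-1}.
\end{equation}
This is strictly smaller than the cardioid (\ref{card}). For example, take
$\delta=1$ and a small $q\ne0$. The systems with coupling $q$ and $-q$ are both
stable by (\ref{card}). Alternating between them produces exponential growth.
This cannot happen for stable maps of integer order with these matrices, since
the moduli of their multipliers simply multiply. As $\alpha\to1$, (\ref{disc})
becomes the unit disc.

For constant parameters anywhere in the cardioid, (\ref{const}) gives
$\lambda_e=-\sqrt{(\delta-1)^2+q^2}$ for all $0<\alpha<1$. This decay of the
modulus was observed in \cite{GB} for $\alpha\ge1/2$.

\section{Generalization to nonlinear case}

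Let $F_t=F:\mathbb R^d\to\mathbb R^d$ in (\ref{map}). The difference of two
orbits solves a linear equation with time-dependent coefficients exactly. The
preceding theorems can be applied to that equation.

\medskip\noindent\textbf{Theorem 3.}
\emph{Let $F$ be $C^1$ and let $\bar x$ be a bounded orbit. Suppose that the
sequence $A_t=DF(\bar x(t))$ has $\lambda_e<0$. If $x(0)$ is close enough to
$\bar x(0)$, then $e=x-\bar x$ satisfies (\ref{law}), with constants independent
of $x(0)$. Moreover, every orbit with $e(t)\to0$, however far away it starts,
satisfies}
\begin{equation}\label{lead}
e(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\big(W(t)+o(1)\big)e(0).
\end{equation}

\noindent\textbf{Proof.}
The difference $e$ solves the linear map with
$A'_t=\int_0^1DF(\bar x(t)+\theta e(t))\,d\theta$. Let $N=\|G\|_\infty\ge1$.
By uniform continuity there is $\eta>0$ such that $\|e(t)\|\le\eta$ implies
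$\|A'_t-A_t\|\le1/(2N)$. If $\|e(t)\|\le\eta$ for $t<\tau$, then (\ref{causal})
and $L=L'+S(A'-A)$ give
\[
\max_{t\le\tau}\|y(t)\|\le2N\max_{t\le\tau}\|(L'y)(t)\|
\]
for every $y$. Now $(L'e)(t)=b_te(0)$. If $\|e(0)\|\le\eta/(2N)$, induction on
$\tau$ shows that $\|e(t)\|\le\eta$ for all $t$. Hence $\|G'\|_\infty\le2N$, and
Theorem 1 gives (\ref{law}). For any orbit with $e(t)\to0$ we have
$A'_t-A_t\to0$. Lemma 2 and (\ref{asym}) give (\ref{lead}). \hfill$\square$

\medskip
The leading term in (\ref{lead}) is linear in the initial difference, even
though the map is nonlinear. If $\bar x$ approaches a cycle of any period (see
\cite{edelman} for the equations of such cycles), Lemmas 2 and 3 reduce the
hypothesis to $\det\hat L(z)\ne0$ on $|z|\le1$. This justifies the linearized
stability test used for two-cycles in \cite{BGperiodic}.

For a scalar map with fixed point $x^*$, the interval conjectured in \cite{GB}
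also has a global meaning. If the ratios $(f(x)-x^*)/(x-x^*)$ stay in a compact
subinterval of $(1-2^\alpha,1)$, then every orbit converges to $x^*$ according
to (\ref{law}). This follows from Theorem 2, with these ratios as multipliers.

\medskip\noindent\textbf{Global synchronization}\medskip

Consider $d\ge2$ coupled maps,
\begin{equation}\label{cml}
F(x)_i=\sum_{j=1}^dK_{ij}f(x_j),
\end{equation}
where $K$ is real symmetric with row sums equal to 1. Let $K_\perp$ be its
restriction to the vectors of mean zero, and $\mu=\|K_\perp\|$. Let $e(t)$ be
the deviation of $x(t)$ from its spatial mean. The standard deviation of the
lattice is $\|e(t)\|/\sqrt d$.

\medskip\noindent\textbf{Theorem 4.}
\emph{Let all difference quotients of $f:\mathbb R\to\mathbb R$ lie in
$[a_-,a_+]$. Assume one of the following.}
\begin{itemize}
\item[(i)] \emph{$K_\perp$ is positive semidefinite, and
$1-2^\alpha<\mu a_-\le\mu a_+<1$.}
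\item[(ii)] \emph{$a_-=-a_+$, and $\mu a_+<2^\alpha-1$.}
\end{itemize}
\emph{Then $e$ satisfies (\ref{law}) for every initial state. The constants
depend only on $\alpha$ and $\mu a_\pm$, and not on $d$. In either setting, if
the inequality involving $\mu$ fails, then some $f$ with these slope bounds has
an orbit which does not synchronize.}

\medskip\noindent\textbf{Proof.}
Let $\Pi$ be the orthogonal projection onto the vectors of mean zero, and let
$\xi(t)$ be the mean of $x(t)$. Write $f(x_i(t))-f(\xi(t))=a_i(t)e_i(t)$ with
$a_i(t)\in[a_-,a_+]$. Applying $\Pi$ to (\ref{map}) shows that $e$ solves the
linear map with
\[
A_t=K_\perp D_t,\qquad D_t=\Pi\,\mathrm{diag}(a_i(t))\,\Pi .
\]
On the range of $\Pi$, the operator $D_t$ is symmetric with spectrum in
$[a_-,a_+]$. In case (ii), $\|A_t-cI\|\le\mu a_++c<R$, and Theorem 2 applies.

In case (i), put $U=K_\perp^{1/2}$ and $\tilde A_t=UD_tU$. This is symmetric,
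with spectrum in the convex hull of $0$, $\mu a_-$ and $\mu a_+$. Let
$\tilde L,\tilde G$ belong to $(\tilde A_t)$, and let $L_0,G_0$ belong to the
zero sequence. Theorem 2 bounds $\|\tilde G\|_2$ and $\|G_0\|_2$ in terms of
$\alpha$ and $\mu a_\pm$. We have $L=L_0-SU^2D$ and $LU=U\tilde L$. Multiplying
by $L$, one checks that
\[
G=G_0+U\tilde G\,SUD\,G_0 .
\]
Hence $\|G\|_2\le\|G_0\|_2(1+\mu\max|a_\pm|\,\|\tilde G\|_2)$, and Theorem 1
applies with $M=1+\mu\max|a_\pm|$.

If the inequality fails, take $f(x)=a_-x$ or $f(x)=a_+x$. For one of these
choices, an eigenvector of $K_\perp$ has a constant multiplier outside
$(1-2^\alpha,1)$. By Theorem 2(ii), this mode does not tend to zero.
\hfill$\square$

\medskip
The Gauss map $f(x)=\exp(-7.5x^2)+\beta$ has $|f'|\le\sqrt{15}\exp(-1/2)$. For
global coupling, $K_{ii}=1-\epsilon+\epsilon/d$ and $K_{ij}=\epsilon/d$ for
$i\ne j$, so $\mu=|1-\epsilon|$. The lattice therefore synchronizes from every
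initial state if
\[
|1-\epsilon|<\frac{(2^\alpha-1)\exp(1/2)}{\sqrt{15}} .
\]
In this range the power law reported in \cite{pakhare} holds for every $\beta$,
uniformly in the system size, whether or not the synchronized motion is chaotic.
We do not claim that this range is optimal for the Gauss map itself.

\medskip\noindent\textbf{Chaotic synchronization}\medskip

Theorem 4 controls every possible sequence of slopes. For local synchronization
it is enough to control those which occur on synchronized orbits. Theorem 3 does
not give this, because the mean of a chaotic lattice need not stay close to any
one such orbit.

Let $F$ be $C^1$ and let $V$ be a proper subspace with $F(V)\subset V$. It may
describe complete synchronization, antisynchronization or clusters. Let $\Pi$ be
the orthogonal projection onto $V^\perp$, and write $x=\xi+e$ with $e=\Pi x$.
Since $\Pi F(\xi)=0$, the error $e$ solves the linear map on $V^\perp$ with
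\begin{equation}\label{J}
A_t=J(\xi(t),e(t)),\qquad
J(\xi,e)=\int_0^1\Pi\,DF(\xi+\theta e)\big|_{V^\perp}\,d\theta .
\end{equation}
Let $\Omega\subset V$ be compact. A \emph{complete orbit} in $\Omega$ is a
sequence $\zeta:\mathbb Z\to\Omega$ satisfying (\ref{rec}) with an infinite
past, that is,
\[
\zeta(t)=\sum_{k\ge1}\kappa_k\zeta(t-k)+F(\zeta(t-1))-\zeta(t-1),
\qquad t\in\mathbb Z .
\]
Let $X_\zeta(t,s)$ be the evolution for the transverse Jacobians
$J(\zeta(t),0)$, where $s$ may now be negative.

\medskip\noindent\textbf{Theorem 5.}
\emph{Suppose that $X_\zeta(0,-n)\to0$ as $n\to\infty$ for each complete orbit
$\zeta$ in $\Omega$. No rate or uniformity in $\zeta$ is assumed. Then there is
$\eta_0>0$ such that $e$ satisfies (\ref{law}), with common constants, for all
orbits with $\|e(0)\|\le\eta_0$ and $\xi(t)\in\Omega$ for all $t$. These orbits
also satisfy (\ref{lead}), with $W$ computed from $J(\xi(t),0)$.}

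\medskip\noindent\textbf{Proof.}
We consider only orbits with $\xi(t)\in\Omega$ for all $t$, and take $L$ from
(\ref{J}). Let $M$ bound $\|J(\xi,e)-I\|$ for $\xi\in\Omega$ and $\|e\|\le1$.
We claim that there are $\eta\in(0,1]$ and $N\ge1$ such that
\begin{equation}\label{claim}
\max_{t\le\tau}\|y(t)\|\le N\max_{t\le\tau}\|(Ly)(t)\|
\end{equation}
for every $y$, whenever $\|e(t)\|\le\eta$ for $0\le t<\tau$.

Suppose not. For each $j\ge1$ we then find an orbit $x_j=\xi_j+e_j$, a time
$\tau_j$ and a sequence $y_j$ such that $\|e_j(t)\|\le1/j$ for $t<\tau_j$, and
\[
\|y_j(t)\|\le1=\|y_j(\tau_j)\|,\qquad \|(L_jy_j)(t)\|\le1/j\qquad(t\le\tau_j).
\]
Here we have normalized $y_j$ and decreased $\tau_j$ to a time at which its
maximum is attained. By (\ref{growth}), $\tau_j\to\infty$. The running maximum
of $\|e_j\|$ grows by at most a factor $1+M$ per step while it is at most 1.
Hence $e_j(\tau_j+t)\to0$ for each fixed $t\in\mathbb Z$.

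Along a subsequence, $\xi_j(\tau_j+t)\to\zeta(t)$ for all $t$, and
$y_j(\tau_j+t)\to y(t)$ for all $t\le0$. We pass to the limit in (\ref{rec})
by dominated convergence, using $b_t\to0$. This shows that $\zeta$ is a complete
orbit in $\Omega$. In the same way, $(L_\zeta y)(t)=0$ for $t\le0$, where
$L_\zeta$ is the array (\ref{L}) on $\mathbb Z$ with coefficients
$J(\zeta(t),0)$. Also $\|y(t)\|\le1=\|y(0)\|$.

Identity (\ref{key}) holds entry by entry for arrays on $\mathbb Z$. The row
$X_\zeta(0,\cdot)$ is bounded, and so is the corresponding row of
$G_\zeta=X_\zeta(1-S)^{1-\alpha}$. We may therefore apply row $0$ of (\ref{key})
to $y$, and all sums converge absolutely. The term containing $L_\zeta y$
vanishes, and Lemma 1 gives
\[
1=\|y(0)\|\le(3-2\alpha)(1-\rho)\sum_{n\ge0}\rho^n\|X_\zeta(0,-n)\| .
\]
The right side tends to zero as $\rho\to1$. This contradiction proves the claim.

Take $\eta_0=\eta/N$. Since $(Le)(t)=b_te(0)$, induction with (\ref{claim})
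gives $\|e(t)\|\le\eta$ for all $t$. Thus $\|G\|_\infty\le N$, and Theorem 1
gives (\ref{law}). Finally $A_t-J(\xi(t),0)\to0$, so Lemma 2 and (\ref{asym})
give (\ref{lead}). \hfill$\square$

\medskip
For the lattice (\ref{cml}), with $V$ the diagonal, the transverse Jacobian is
$f'(\zeta(t))K_\perp$. The hypothesis then separates into scalar normal modes
with multipliers $\mu_kf'(\zeta(t))$, where $\mu_k$ are the eigenvalues of
$K_\perp$. This is a fractional form of the master stability condition.

If $F$ is bounded, as it is for the Gauss map, confinement of $\xi$ to a compact
set is automatic. Indeed, (\ref{rec}) reads $L_0x=SF(x)+b\,x(0)$, where $L_0$
belongs to the zero sequence. Hence
$\|x(t)\|\le\|G_0\|_\infty(\|x(0)\|+\sup\|F\|)$.

\section{Discussion and Conclusions}

The Mittag-Leffler description proposed in \cite{GB} for constant coefficients
holds for every stable linear fractional map with bounded coefficients. Uniform
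decay at any rate forces decay at the rate $t^{-\alpha}$, just as it forces
exponential decay for integer order. The effective Lyapunov exponent is negative
exactly in this situation. It equals $-1/w$, where $w$ measures the long-time
response to a constant forcing.

Real and complex normal modes react differently to time dependence. For
symmetric coupling, the stability region under arbitrary switching is the same
as for constant coupling. For antisymmetric coupling of either sign, the
cardioid is replaced by the disc whose diameter is the real stability interval.
In both cases instability, when it occurs, is already visible at period one or
two.

For nonlinear coupled maps, these results explain why the exponent of the
synchronization error equals the fractional order. Under the hypotheses of
Theorems 4 and 5, the local map, the network and the synchronized motion affect
the factor $W(t)$ but not the power of $t$.

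Two questions remain open here. For sets of matrices which are not closed under
conjugate transposition, (\ref{ball}) is sufficient but not necessary, and we
have no explicit description of the exact region. Also, Theorem 5 requires
transverse decay along every complete orbit in $\Omega$. It does not describe
weak synchronization, in which typical orbits are transversely stable and
exceptional ones are not.

\end{document}
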